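\documentclass[twocolumn,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ord}[1]{\mathcal{O}{(#1)}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}

\title{The Little Randall-Sundrum Model without the Tree-Level Kaon Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Little Randall-Sundrum (LRS) model has a cutoff near $10^3$~TeV and large
di-lepton signals, but its contribution to $\epsilon_K$ is known to exceed
that of the original RS model. We remove this tree-level problem with large,
positive brane kinetic terms for the quarks. No flavor symmetry is imposed and
no field is added. Summing the Kaluza-Klein (KK) gluon tower, we bound the
left-right kaon amplitude for arbitrary, misaligned mass, kinetic and Yukawa
matrices. The bound tends to zero as the down-type singlets approach the
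infrared brane. At the LRS volume, with order-one bulk masses, every term of
the amplitude is over 200 times smaller than in the RS model. Rescaling
published limits, the tree-level $\epsilon_K$ bound on the KK gluon mass falls
from about 30~TeV to 2--3~TeV. The leading LRS correction to $Zb\bar b$ also
disappears, and the di-lepton enhancement survives. The cost is a dijet contact
interaction and a bottom-top mass ratio that is put in by hand.
\end{abstract}
\maketitle

The hierarchies among quark masses and mixing angles have no explanation in the
Standard Model (SM). Dynamics that explains them at accessible energies tends
to generate flavor changing neutral currents, and CP violation in kaon mixing,
$\epsilon_K$, is an especially sensitive test.

The Randall-Sundrum (RS) model \cite{RS} with bulk quarks obtains these
hierarchies from anarchic Yukawa matrices \cite{bulk}. However, $\epsilon_K$
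then requires a Kaluza-Klein (KK) gluon mass $m_{KK}\gtrsim21$~TeV \cite{CFW}.
Davoudiasl, Perez and Soni \cite{DPS} proposed to reduce the volume
$L\equiv kr_c\pi$ from 35 to 6, that is, by a factor $y\approx6$. In this
Little RS (LRS) model the tree-level $T$ parameter drops by $y$ and di-lepton
signals grow by $\ord{y^3}$. They argued that the contribution to $\epsilon_K$
drops by $y$ too.

Bauer {\it et al.} \cite{Bauer} showed that the last statement fails, because
the relevant overlap becomes dominated by the ultraviolet (UV) brane. They
estimated
\beq
\frac{|\Delta\epsilon_K|_{LRS}}{|\Delta\epsilon_K|_{RS}}\approx
\frac{L}{37}\max\left[1,\,e^{2(8.2-L)}\right].
\label{bauer}
\eeq
This ratio is 13 at $L=6$ and is never below 0.22. D'Ambrosio {\it et al.}
\cite{Taming} later found $m_{KK}\gtrsim24$~TeV for RS and 32~TeV for
$L\approx7$. They lowered the latter to 5--8~TeV with a negative gluon brane
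kinetic term, which we will see gives a tachyonic pole below the cutoff. They
also reached about 4~TeV by imposing a $U(3)$ symmetry on the down-type
singlets, the minimal flavor protection (MFP) of Santiago \cite{MFP}. That
protection is degraded by brane terms that the symmetry cannot forbid. Other
remedies use flavor alignment \cite{align}, a doubled color group \cite{BMN}, a
bulk Higgs with or without a deformed metric \cite{AAZ,CGQ}, or
species-dependent lightcones \cite{RR}.

In this work we keep the fields, metric and brane Higgs of the LRS model and
change only the quark bulk masses and brane kinetic terms. The down-type
singlets are moved to the infrared (IR) brane and are kept light by a large
kinetic term there. The other quarks receive large kinetic terms on the UV
brane. We call this the kinetic LRS (KLRS) model. Our main result is the
inequality (\ref{main}). For a benchmark at $L=6$, the analog of
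Eq.~(\ref{bauer}) is below $1/200$ for each term of the amplitude. It is zero
in the limit of brane-localized singlets.

Several ingredients are known. Cs\'aki {\it et al.} \cite{UED} used large
fermion brane terms to make KK couplings more universal in a flat dimension.
Carena {\it et al.} \cite{Carena} showed that IR terms repel KK fermions from
the Higgs, and UV terms were combined with flavor symmetries in
Ref.~\cite{GIM}. Santiago \cite{MFP} observed that the down-type singlets need
no hierarchy of their own. Our contribution is the arrangement above and the
proof that it protects $\epsilon_K$ without any alignment. We work at tree
level, with the SM gauge group in the bulk and leptons near the UV brane. All
numbers come from closed formulas or from rescaling published limits.

We write the metric as
$ds^2=(\eps/t)^2(dx^2-dt^2/\kappa^2)$, where $\eps=e^{-L}$, $\kappa=k\eps$ and
$k$ is the curvature. The UV brane is at $t=\eps$ and the IR brane at $t=1$.
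The first gauge KK mass is $m_{KK}=x_1\kappa$, with $x_1=2.70$ for $L=6$ and
$2.45$ for $L=35$ \cite{DPS}.

Each quark type $A=Q,u,d$ has a Hermitian $3\times3$ bulk mass matrix $c$, in
units of $k$. We set $a\equiv1-2c$. Let $\psi(t)$ be the profile of the
chirality that has zero modes, with warp factors absorbed. Its 4D kinetic term
is weighted by
\beq
\|\psi\|^2=\int_\eps^1\!dt\,\psi^\dagger\psi
+\eps\,\psi^\dagger K_0\psi\big|_{\eps}+\psi^\dagger K_1\psi\big|_{1}.
\label{norm}
\eeq
The brane matrices $K_{0,1}$ are needed as counterterms in any case \cite{BKT}.
We take them positive semidefinite, so there are no ghosts. By gauge
invariance, the same weights multiply the gauge field. A mode of mass $x\kappa$
and its partner $\tilde\psi$ of opposite chirality satisfy
\beq
(\partial_t+c/t)\psi=-x\tilde\psi,\qquad
(\partial_t-c/t)\tilde\psi=x\psi,
\label{eom}
\eeq
with $\tilde\psi(\eps)=x\eps K_0\psi(\eps)$ and $\tilde\psi(1)=-xK_1\psi(1)$.

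The three zero modes are the columns of $t^{-c}F$. Define
\begin{align}
h_a(t)&=\int_t^1\!ds\,s^{a-1}=\frac{1-t^a}{a},\nonumber\\
B(t)&=\eps^{a/2}K_0\,\eps^{a/2}+\int_\eps^t\!ds\,s^{a-1},
\label{hB}
\end{align}
and $N=B(1)+K_1$. Orthonormality reads $F^\dagger NF=1$. The weight of the zero
modes on the IR side of the point $t$ is then the matrix
\beq
P(t)=F^\dagger[K_1+h_a(t)]F=1-F^\dagger B(t)F .
\label{P}
\eeq
Let $Y$ be the dimensionless down-type Yukawa matrix and $v=246$~GeV. We use
the mass basis, in which the columns $q_j$ of $F_Q$ and $d_j$ of $F_d$ obey
\beq
q_i^\dagger Yd_j=\delta_{ij}\,\sqrt2\,m_j/v,\qquad m_j=m_d,m_s,m_b .
\label{mass}
\eeq
The up sector is treated in the same way.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it \underline{Oblique Corrections}:}
All tree-level effects of a gauge tower follow from one sum. It is known
\cite{Casagrande,CGQ}, and we derive it here to cover general brane terms.

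Let $g_*^2=kg_5^2$ and $d\mu=dt/t+\tau_0\delta_\eps+\tau_1\delta_1$, where
$\tau_{0,1}\ge0$ are gauge brane terms. The 4D coupling is
$g^2=g_*^2/(L+\tau_0+\tau_1)$. The gauge modes $\chi_n$ are complete and obey
\beq
\int\! d\mu\,\chi_n\chi_{n'}=\delta_{nn'},\quad
\int\!\frac{dt}{t}\,\varphi'\chi_n'=x_n^2\!\int\! d\mu\,\varphi\chi_n
\label{modes}
\eeq
for any test function $\varphi$. Hence the functions $\chi_n'/x_n$, $n\ge1$,
are orthonormal in $L^2(dt/t)$. They are also complete: if $\varphi'$ is
orthogonal to all of them, then $\varphi$ is orthogonal to every massive mode
and is constant.

Mode $n$ couples to quarks through the matrix
$g_n=g_*[\chi_n(\eps)+\int dt\,\chi_n'P]$. Let $\omega(t)$ be the fraction of
$\mu$ that lies on the IR side of $t$. From $\int d\mu\,\chi_n=0$ we get
$\chi_n(\eps)=-\int dt\,\chi_n'\omega$, so
$g_n=g_*\int dt\,\chi_n'(P-\omega)$. Parseval's identity gives
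\begin{align}
G_{AB}&\equiv\sum_{n\ge1}\frac{g_n^A\otimes g_n^B}{m_n^2}\nonumber\\
&=\frac{g_*^2}{\kappa^2}\int_\eps^1\!dt\;t\,(P_A-\omega)\otimes(P_B-\omega).
\label{sum}
\end{align}

The function $\omega$ drops out of flavor changing entries. Positive
$\tau_{0,1}$ therefore only raise $\Delta F=2$ amplitudes at fixed $\kappa$,
through $g_*^2$. Ref.~\cite{Taming} takes $\tau_0=-5$ and $\tau_1=0$ instead.
The inverse UV-brane propagator at Euclidean momentum $p$ is then proportional
to
\[
\tau_0p^2+\min_{\varphi(\eps)=1}\int\frac{dt}{t}
\left(\kappa^2\varphi'^2+p^2\varphi^2\right).
\]
At small $p$ this is $(L+\tau_0)p^2>0$. The trial function
$e^{-p(t-\eps)/\kappa}$ shows that it is at most $\tau_0p^2+kp$. It must
therefore vanish at some $p\le k/|\tau_0|$, which is the tachyon familiar from
negative brane terms \cite{BKT}. From now on $\tau_{0,1}=0$, so $g_*^2=g^2L$
and $\omega=-(\ln t)/L$.

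The Higgs has $P=1$ and the leptons have $P\simeq0$. Up to terms of order
$\eps^2$, Eq.~(\ref{sum}) gives
\begin{gather}
G_{HH}=\frac{g^2}{2\kappa^2}\Big(L-1+\frac1{2L}\Big),\nonumber\\
G_{H\ell}=-\frac{g^2}{4\kappa^2}\Big(1-\frac1L\Big),\qquad
G_{\ell\ell}=\frac{g^2}{4L\kappa^2}.
\label{GHH}
\end{gather}
These fix $S$ and $T$, defined through leptonic observables, and they contain
no quark parameter. The KLRS model thus has the same tree-level oblique
corrections as the LRS model. It also shares the cutoff sensitivity of $T$
discussed in Ref.~\cite{DPS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it \underline{Non-oblique Corrections \& Flavor Physics}:}
The KLRS model is defined by the matrix inequalities
\beq
a_d\ge\alpha>0,\quad K_1^d\ge r_d,\quad K_0^{Q}\ge r_Q,\quad K_0^{u}\ge r_u,
\label{def}
\eeq
with all $r_A\gg1$. They select no direction in flavor space and require no
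degeneracy.

For numerical comparisons we match to an RS point. Without brane terms one has
$F={\rm diag}(f_l)\,U$, with $U$ unitary and $f_l^{-2}=h_{a_l}(\eps)$. Our
benchmark has $L=6$, $a_d=4$ ($c_d=-3/2$), $K_0^Q=r_Q=10^3$, $K_0^u=r_u=10^2$,
and $K_1^{Q}=K_1^u=K_0^d=0$. We choose
$K_1^d={\rm diag}(f_{d_l}^{-2})-h_4(\eps)$ and fix the $Q$ and $u$ exponents by
\beq
f_l^{-2}=h_{a_l}(\eps)+r\,\eps^{a_l}.
\label{match}
\eeq
The right side decreases from $\infty$ to $0$ as $a_l$ grows, so the solution
is unique. The matrices $N$ and $F$ are then those of the RS point. With the
same Yukawa matrices, {\it any RS fit to the quark masses and the CKM matrix is
also a KLRS fit}, at leading order in $v/\kappa$.

Table~I shows the result for the $f_l$ of Ref.~\cite{DPS}, which give
$r_d\approx3\times10^3$. The hierarchies within $Q$ and $u$ still come from
order-one bulk masses. The smallness of $m_b/m_t$ now comes from $r_d$. The
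mild spread of the $f_d$ is kept only for the comparison, since a common $f_d$
also fits the data \cite{MFP}.

\begin{table}[t]
\begin{tabular}{||c|c|r|r||}
\hline\hline
Field & $f$ & $a$ (RS) & $a$ (KLRS)\\ \hline\hline
$Q_1$ & 0.003 & $-0.297$ & $-0.785$\\
$Q_2$ & 0.015 & $-0.193$ & $-0.248$\\
$Q_3$ & 0.28  & $0.072$  & $0.745$\\ \hline
$u_1$ & $8\times10^{-4}$ & $-0.380$ & $-1.608$\\
$u_2$ & 0.071 & $-0.081$ & $-0.107$\\
$u_3$ & 0.83  & $0.689$  & $0.929$\\ \hline
$d_1$ & 0.002 & $-0.323$ & $4$\\
$d_2$ & 0.009 & $-0.227$ & $4$\\
$d_3$ & 0.018 & $-0.181$ & $4$\\
\hline\hline
\end{tabular}
\caption{Exponents $a=1-2c$ that give the same IR values $f$ in the RS model
($L=35$) and in the KLRS benchmark ($L=6$). All bulk masses have $|c|\le3/2$.}
\end{table}

We first consider $Zb\bar b$. The strongest such constraint in Ref.~\cite{DPS},
$m_{KK}\gtrsim3$~TeV, comes from mixing of $b_L$ with KK singlets, which
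truncation does not reduce. The Higgs condensate adds
$(v/\sqrt2\kappa)Y\psi_d(1)$ to the boundary value $\tilde\psi_Q(1)$, and
similarly with $Q\leftrightarrow d$ and $Y\to Y^\dagger$. To first order in
$v/\kappa$ we may insert $\psi_Q=t^{-c_Q}q_j$ in the second of
Eqs.~(\ref{eom}). With the UV condition, this gives
$\tilde\psi_Q=x\,t^{c_Q}B_Q(t)q_j$. The IR condition becomes
$xN_Qq_j=(v/\sqrt2\kappa)Yd_j$. Therefore
\begin{align}
\tilde\psi_{Q,j}&=\frac{v}{\sqrt2\kappa}\,t^{c_Q}B_Q(t)N_Q^{-1}\,Yd_j,\nonumber\\
\tilde\psi_{d,j}&=\frac{v}{\sqrt2\kappa}\,t^{c_d}B_d(t)N_d^{-1}\,Y^\dagger q_j .
\label{admix}
\end{align}

The shift of the $b_L$ coupling is one half of its singlet probability
$\int dt\,|\tilde\psi_{d,3}|^2$. For $K_0^d=0$ we have
$\|t^{c_d}B_d\|\le t^{(1+\alpha)/2}/\alpha$, and $\|N_d^{-1}\|\le1/r_d$. Thus
\beq
\delta g_{b_L}\le\frac{v^2|Y^\dagger q_3|^2}{4\kappa^2}\times
\frac{1}{\alpha^2(\alpha+2)\,r_d^2}.
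\label{Zbb}
\eeq
In the LRS model $B_dN_d^{-1}\simeq1$ away from the UV brane, and the last
factor is replaced by $1/(1+2c_d)\approx0.3$. For our benchmark it is about
$10^{-9}$.

Gauge boson mixing remains. Relative to a UV-localized fermion,
Eq.~(\ref{sum}) gives
$\delta g/g=-(m_Z^2L/\kappa^2)\int dt\,t(1-\omega)P$. For $b_L$ the magnitude
is at most $m_Z^2Lf_{Q_3}^2/[2(2+a_{Q_3})\kappa^2]$. This meets the $0.3\%$
criterion of Ref.~\cite{DPS} for $m_{KK}\gtrsim1.3$~TeV. The down-type singlets
have $P\simeq1$ and acquire the common shift
$\delta g/g=-m_Z^2(L-\frac12)/2\kappa^2$. They supply only $2\%$ of the
hadronic $Z$ width, which changes by
$2\times10^{-4}\,(6~{\rm TeV}/m_{KK})^2$ in relative terms.\footnote{With a
bulk custodial symmetry \cite{cust}, $d$ should be an $SU(2)_R$ singlet to
avoid very light partners. One choice is $Q\in(2,2)_{-1/3}$,
$u\in(1,3)_{-1/3}$, $d\in(1,1)_{-1/3}$. Eq.~(\ref{main}) is unchanged, but a
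partner of $t_R$ then mixes with $b_L$, and our $Zb\bar b$ limit does not
apply.}

We now turn to $\Delta F=2$. In the standard operator basis \cite{CFW}, the
gluon tower gives
\beq
C_1=\frac{G_{QQ}}6,\quad \tilde C_1=\frac{G_{dd}}6,\quad
C_4=-3C_5=-G_{Qd}.
\eeq
For kaons both factors in Eq.~(\ref{sum}) carry the flavor indices $12$. The
left-right coefficient $C_4$ dominates $\epsilon_K$. Define
\beq
Y_j\equiv\frac{|q_j^\dagger Yd_j|}{|q_j||d_j|},\qquad
J(\alpha,\beta)\equiv\frac1{\alpha(\alpha+2)(\alpha+\beta+2)}.
\eeq
Each $Y_j$ is an element of $Y$ between two unit vectors. For anarchic $Y$ it
is generically of the size of a typical entry.

Our main result is the following. {\it Suppose that $a_d\ge\alpha>0$ and
$a_Q\ge\beta$, with $\alpha+\beta+2>0$. Then, for any $L$, any invertible $Y$
and any positive semidefinite kinetic matrices, the dimension-six contribution
of the full gluon tower obeys}
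\beq
|C_4|\le\frac{g_s^2L}{\kappa^2}\,\frac{2m_dm_s}{v^2Y_1Y_2}
\bigg[J(\alpha,\beta)+\frac{\|K_1^Q\|}{\alpha(\alpha+2)}+\Delta\bigg],
\label{main}
\eeq
{\it where}
$\Delta=\frac12\eps^\alpha\|K_0^d\|\,[\,h_{\beta+2}(\eps)+\|K_1^Q\|\,]$.

To prove it, we use the first form of Eq.~(\ref{P}) for the doublets and the
second form for the singlets. The unit matrix has no off-diagonal entry, so
\beq
P_Q^{12}=q_1^\dagger[K_1^Q+h_{a_Q}(t)]q_2,\quad
P_d^{12}=-d_1^\dagger B_d(t)d_2 .
\label{key}
\eeq
The large matrix $K_1^d$ has dropped out, whatever its orientation. Since $s^a$
decreases with $a$ for $s\le1$, we have $\|h_{a_Q}\|\le h_\beta$ and
$\|B_d\|\le t^\alpha/\alpha+\eps^\alpha\|K_0^d\|$. Hence
\begin{multline*}
|C_4|\le\frac{g_s^2L}{\kappa^2}\,|q_1||q_2||d_1||d_2|\\
\times\int_\eps^1\!dt\,t\,\big(h_\beta+\|K_1^Q\|\big)
\Big(\frac{t^\alpha}{\alpha}+\eps^\alpha\|K_0^d\|\Big).
\end{multline*}
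Exchanging the order of integration gives
\begin{align*}
\int_\eps^1\!dt\,\frac{t^{\alpha+1}}{\alpha}\,h_\beta
&\le\int_0^1\!ds\,\frac{s^{\alpha+\beta+1}}{\alpha(\alpha+2)}=J(\alpha,\beta),\\
\int_\eps^1\!dt\;t\,h_\beta
&\le\frac12\int_\eps^1\!ds\,s^{\beta+1}=\frac12h_{\beta+2}(\eps).
\end{align*}
The terms with $K_1^Q$ are elementary. Finally, Eq.~(\ref{mass}) gives
$|q_j||d_j|=\sqrt2m_j/(vY_j)$. This proves Eq.~(\ref{main}). The same argument
covers $B_d$ and $B_s$ mixing and the hypercharge tower.

The exponential enhancement of Eq.~(\ref{bauer}) is absent from
Eq.~(\ref{main}). The only trace of the UV brane is $\Delta$, which is
proportional to $\eps^\alpha=e^{-24}$ for $\alpha=4$ and $L=6$. The benchmark
has $J(4,-0.785)=0.008$, and a doublet term $\|K_1^Q\|\approx0.2$ would double
the bracket. As $\alpha\to\infty$ the bracket vanishes. In this limit the
singlets are 4D fields on the IR brane, $B_d=0$, and
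$C_4=C_5=\tilde C_1=0$ at this order for {\it every} $K_1^d$ and $Y$.

This should be compared with MFP. There the symmetry makes $B_d(t)$ a multiple
$b(t)$ of the unit matrix, but it cannot forbid $K_1^d$. Orthogonality,
$d_1^\dagger N_dd_2=0$, turns Eq.~(\ref{key}) into
\beq
P_d^{12}=\frac{b(t)}{b(1)}\;d_1^\dagger K_1^d\,d_2 .\qquad({\rm MFP})
\eeq
For UV-localized singlets $b(t)\simeq b(1)$, so $K_1^d$ enters $C_4$ with the
weight $\int dt\,t\,h_\beta\simeq1/[2(2+\beta)]\approx0.3$. To match our
benchmark, its off-diagonal element must be below about $0.03$. The natural
size estimated in Ref.~\cite{MFP} is $0.1$--$0.4$ for Yukawa entries near 3.
The KLRS model needs no such condition.

We next compare the benchmark with its RS partner. In both, all kinetic
matrices are diagonal in the basis of bulk masses, and
\beq
G_{Qd}=\frac{g_s^2Lx_1^2}{m_{KK}^2}\sum_{l,m}
(q_1)_l^*(q_2)_l\,(d_1)_m^*(d_2)_m\,W_{lm}.
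\label{terms}
\eeq
The vectors $q_j,d_j$ are the same in the two models. In the KLRS model
$|W_{lm}|\le J(4,a_{Q_l})$. In the RS model $\eps$ is negligible and
$W_{lm}=I(a_{Q_l},a_{d_m})$, where
\beq
I(a,b)=\int_0^1\!dt\,t\,h_ah_b=\frac{4+a+b}{2(2+a)(2+b)(2+a+b)}
\label{I}
\eeq
for $a,\,b,\,a+b>-2$. The function $I$ decreases in each argument, so the
smallest RS weights are those with $m=3$. For $l=1,2,3$, Table~I gives
\begin{align*}
I(a_{Q_l},a_{d_3})&=0.374,\ 0.339,\ 0.273 &&({\rm RS}),\\
J(4,a_{Q_l})&=0.0080,\ 0.0072,\ 0.0062 &&({\rm KLRS}).
\end{align*}
The ratio of the prefactors is $(6\times2.70^2)/(35\times2.45^2)=0.208$. At
equal $m_{KK}$, each of the nine terms in Eq.~(\ref{terms}) therefore satisfies
\beq
\left|\frac{\rm KLRS}{\rm RS}\right|\le0.208\times\frac{0.0062}{0.273}
<\frac1{210}.
\label{ratio}
\eeq
This also holds for unequal $a_{d_m}\ge4$. It is almost 50 times below the
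minimum of Eq.~(\ref{bauer}). Rescaling the RS limit of 24~TeV for typical
Yukawa matrices \cite{Taming} gives $m_{KK}\gtrsim1.7$~TeV. For $\tilde C_1$
the KLRS weights are at most $\int dt\,t^9/16=1/160$ and the RS weights exceed
$0.33$, so each term falls by more than 250.

With so small a leading term, the dimension-eight effect identified in
Ref.~\cite{MFP} can compete. The right-handed quarks contain the doublet
components $\tilde\psi_{Q,j}$ of Eq.~(\ref{admix}). The full mass eigenstates
remain orthogonal, so $P_d^{12}$ gains the term
$-\int_\eps^tds\,\tilde\psi_{Q,1}^\dagger\tilde\psi_{Q,2}$. The analogous
left-handed term is suppressed by $r_d^{-2}$. For the benchmark,
$B_QN_Q^{-1}$ is diagonal with entries in $[0,1]$, and $1+2c_Q\ge1.255$.
Repeating the proof of Eq.~(\ref{main}), its bracket becomes
\beq
0.008+\frac{v^2\bar Y^2}{2\kappa^2}\,J(1.255,-0.785),
\label{dim8}
\eeq
where $\bar Y^2=|Yd_1||Yd_2|/(|d_1||d_2|)$ and $J(1.255,-0.785)=0.099$. The
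bound thus grows by the factor $1+(1.65\,\bar Y~{\rm TeV}/m_{KK})^2$. Even if
this is saturated with $\bar Y=3$, the rescaled limit rises only to 3.1~TeV.

The operators made of $Q$ and $u$ remain. Here the UV kinetic terms do the
work. Take $K_1^{Q,u}=0$, let all exponents exceed $-2$, and allow any $K_0$
that obeys Eq.~(\ref{def}). The expansion (\ref{terms}) still holds, with
weights $\int_\eps^1dt\,t\,h_ah_b$ for each pair of exponents $a,b$. If
$a+b>-2$, the weight is at most $I(a,b)$, which does not depend on $L$.

If $a+b\le-2$, we are in the UV-dominated case of Ref.~\cite{Bauer}. Both
exponents are then negative, and $h_a\le t^a/|a|$. From $N\ge r\eps^{a}$ and
$FF^\dagger=N^{-1}$ we obtain $|F_{lj}|^2\le\eps^{-a_l}/r$. Such a term
therefore contributes to $|G_{AB}|$ at most
\beq
\frac{g_s^2L}{\kappa^2r_Ar_B\,ab}\int_\eps^1\!dt\,t
\Big(\frac t\eps\Big)^{a+b}\le\frac{g_s^2L^2}{ab}\,\frac1{r_Ar_Bk^2}.
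\label{UV}
\eeq
The scale of UV flavor violation is thus raised from $k$ to $k\sqrt{r_Ar_B}$,
which is $10^5$--$10^6$~TeV for $k\approx10^3$~TeV. Contact operators on the UV
brane are reduced by the same factor, because the normalized brane values obey
$\|\eps^{a/2}F\|\le r^{-1/2}$.

For the benchmark we can be more explicit. The probability
$P_l(t)=f_l^2h_{a_l}(t)$ is the tail of the normalized measure proportional to
$s^{a_l}(ds/s+r\delta_\eps)$. It increases with $a_l$, since its derivative is
the covariance of two increasing functions of $s$. For $i\neq j$, unitarity
gives $P^{ij}=\sum_{l=2,3}U_{li}^*U_{lj}(P_l-P_1)$, with $0\le P_l-P_1\le P_l$.
Only second and third generation weights are thus needed, and each is at most
$I$. They equal $I$ in the RS model, up to relative corrections of order
$f_1^2/f_2^2$. Among the $QQ$, $Qu$ and $uu$ operators, the largest ratio to RS
occurs for $Q_2Q_2$ and is $0.208\times0.380/0.343=0.23$. In the RS model these
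operators require at most $m_{KK}\gtrsim2$~TeV with the inputs of
Ref.~\cite{CFW}. Here the same inputs give about 1~TeV.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it \underline{Phenomenology}:}
Large kinetic terms could produce light KK quarks, and decays into them would
spoil the di-lepton signal. This does not happen for the benchmark. The values
of $x^2$ are the stationary values of $\int dt\,|\phi|^2/\|\psi\|^2$, where
$\phi=(\partial_t+c/t)\psi$. There are three zero modes. By the min-max
principle, the first massive level is no lower than the minimum of this
quotient under any three linear constraints.

For $Q$ and $u$, impose $\psi(\eps)=0$. This removes $K_0$ from
Eq.~(\ref{norm}) and gives $\psi(t)=\int_\eps^tds\,(s/t)^c\phi(s)$. Since
$c\ge0$, we have $|\psi(t)|\le\int_\eps^tds\,|\phi|$. For $d$, impose
$\psi(1)=0$ and use $c\le0$ in the same way. Integration on an interval of
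length below one has operator norm below $2/\pi$. Before electroweak breaking,
every KK quark therefore has
\beq
m_F\ge\pi\kappa/2=0.58\,m_{KK},
\eeq
however large the kinetic terms are. The first gauge modes cannot decay into
pairs of KK quarks.

The gauge profiles are those of the LRS model. In units of the SM coupling, the
first mode couples with strength $\xi_0=-0.49$ on the UV brane and $\xi_1=3.5$
on the IR brane. These values follow from the Bessel identities
$\xi_1^2-\xi_0^2=2L$ and $\xi_0/\xi_1=J_0(x_1)/J_0(x_1\eps)$. We compare
di-lepton rates in the narrow width approximation, holding fixed the
model-dependent partial widths that involve $t_R$ and $Q_3$.

The $SU(2)_L$ modes do not couple to singlets, so they retain the full LRS
signal. For the hypercharge mode, the squared couplings to $u\bar u$ and
$d\bar d$ change from $17:5$ to $17:(1+4R)$, where
$R=\xi_1^2/\xi_0^2\approx50$. Its total width is proportional to the sum of
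squared couplings, with a weight $1/2$ for scalars. In units of
$g'^2\xi_0^2$, the LRS value of this sum is at least $R/4+17/2$, from the Higgs
and the light fermions. Moving the singlets adds $R-1$, which raises the width
by a factor of at most $10/3$. The signal ${\cal S}$ therefore obeys
\beq
\frac{{\cal S}_{KLRS}}{{\cal S}_{LRS}}\gtrsim0.3\,\frac{17+201\rho}{17+5\rho},
\eeq
where $\rho$ is the ratio of the $d\bar d$ and $u\bar u$ luminosities. The right
side is at least $0.3$ and exceeds one for $\rho\ge0.22$. The $\ord{y^3}$
enhancement over the RS model survives.

The main new signal is in dijets. Decays into $d_R$, $s_R$ and $b_R$ give the
KK gluon a relative width $3g_s^2\xi_1^2/48\pi\approx0.24$ for $g_s\approx1$.
These quarks have $P\simeq1$, so Eq.~(\ref{GHH}) yields the interaction
$-(\bar d_R\gamma^\mu d_R)^2/\Lambda_{dd}^2$, with
\beq
\Lambda_{dd}=\frac{\sqrt{12}\,\kappa}{g_s\sqrt{L-1+1/(2L)}}
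=0.57\,\frac{m_{KK}}{g_s}.
\eeq
Early LHC data bounded such a scale at about 1~TeV \cite{dijet}; see
Ref.~\cite{Glioti} for later constraints. Taking 3--3.5~TeV as an indicative
present sensitivity gives $m_{KK}\gtrsim5$--6~TeV. We have not recast the
searches. At $L=35$ the coefficient would be $0.24$, the limit would be
12--14~TeV, and the gluon width would exceed its mass. The small volume is thus
what makes IR-localized singlets viable at these masses.

\begin{table}[t]
\begin{tabular}{||c|c|c|c||}
\hline\hline
constraint & RS & LRS & KLRS\\ \hline\hline
$S,T$ & 12 & 5 & 5\\ \hline
$Zb_L\bar b_L$ & 5 & 3 & 1.3\\ \hline
$\epsilon_K$ & 24 & 32 & 1.7 (3.1)\\ \hline
$d_R$ contact term & -- & -- & $\sim6$\\
\hline\hline
\end{tabular}
\caption{Approximate tree-level lower limits on $m_{KK}$ in TeV, for a brane
Higgs and no flavor symmetry. RS and LRS entries are from Ref.~\cite{DPS}
(first two rows) and Ref.~\cite{Taming} (third row, with $L\approx7$). KLRS
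entries in those rows use the same experimental inputs. The value in
parentheses includes Eq.~(\ref{dim8}). Newer data shift the limits but not the
ratio (\ref{ratio}).}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\it \underline{Holography}:}
The following remarks are qualitative. In the dual picture, a large UV kinetic
term means that an elementary quark mixes with the strong sector with strength
$\sim r^{-1/2}$ already at the cutoff. In the LRS model this mixing starts at
order one, and the small masses must be produced by fast running. Flavor
violation generated near $10^3$~TeV is then unsuppressed. Starting from weak
mixing removes it, as Eq.~(\ref{UV}) shows.

The down-type singlets are massless composites whose non-gauge couplings are
all of order $r_d^{-1/2}$. An approximate $U(3)_d$ then arises as an accident,
as it would in the SM with small Yukawa couplings. Models of right-handed
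compositeness \cite{RHC} have similar dijet signals but impose the symmetry. In
Ref.~\cite{ARS} flavor symmetry emerges instead from a further stage of
renormalization group flow. We treat the large $r_A$ as inputs and do not
derive them.

The same picture indicates what a tree-level analysis leaves open. Loops and
cutoff operators on the IR brane should give $C_4\sim2m_dm_s/(v^2\Lambda^2)$,
with $\Lambda\sim4\pi\kappa/Y_*$ for Yukawa entries of size $Y_*$. The limit
$|{\rm Im}\,C_4|<(1.6\times10^5~{\rm TeV})^{-2}$ used in Ref.~\cite{CFW} then
suggests $\Lambda\gtrsim11$~TeV, or $m_{KK}\gtrsim5$~TeV for $Y_*=2$. This is a
dimensional estimate, and it applies to the RS, LRS and MFP models as well.
Right-handed flavor changing $Z$ couplings, which follow from
Eq.~(\ref{admix}), keep roughly their RS size. We also do not solve the dipole
moment problem, which was left open in Ref.~\cite{DPS} and is severe for
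generic CP phases \cite{Glioti}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In summary, positive quark kinetic terms allow a warped model of flavor with a
$10^3$~TeV cutoff to evade the tree-level kaon constraint, with anarchic Yukawa
matrices and no imposed flavor symmetry. The left-right amplitude obeys
Eq.~(\ref{main}) for all orientations of the flavor matrices, and the condition
$L>8.2$ no longer applies. At $L=6$, each term of the amplitude is more than
200 times smaller than in the RS model, compared with the factor of 6 sought in
Ref.~\cite{DPS}. The singlet mixing correction to $Zb\bar b$ is removed, and the
LRS gains in $T$ and in di-lepton rates are kept. As Table~II shows, tree-level
meson mixing is no longer the leading constraint on the gauge resonances. The
model can be tested through a broad color octet that decays into down-type
quarks, together with a di-lepton peak at the same mass.

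\end{document}
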